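\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1.}\enspace\ignorespaces}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:periodic}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Rational realizations of portraits with periodic critical points}
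\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every degree $d\ge2$, which portraits with periodic critical vertices are realized by rational maps. The periods and the multiplicities are arbitrary, and a cycle may contain several critical vertices. Such a portrait is realized if and only if it respects the numbers of critical points, of preimages and of cycles available in degree $d$ and has at most $d$ fixed critical vertices. There is one exception: no cubic rational map has four distinct critical points that are exchanged in pairs. In particular, we answer the critically periodic case of a question of Floyd, Kim, Koch, Parry and Saenz on portraits that can be realized only topologically. The maps are built by tuning and by blowing up arcs, in such a way that a Thurston obstruction would have to cross a periodic forest.
\end{abstract}

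\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many existence problems in geometry ask whether the evident numerical conditions on an object are the only ones. The Hurwitz problem, which asks for a branched covering with given local degrees, is a classical instance. In complex dynamics one also prescribes the orbits of the critical points, and one asks for a rational map. Thurston's theorem \cite{DH93} decides whether one given branched covering is equivalent to a rational map. The same orbits, however, may be shared by infinitely many inequivalent coverings, and the theorem does not say whether any of them is unobstructed. In this paper we solve the existence problem when the prescribed critical points are periodic.

\heading{Portraits and their realizations}
The prescribed data are recorded as follows.

\begin{defn}[Portrait]
A \emph{portrait} $\cP=(V,\tau,m)$ consists of a finite set $V$, a map $\tau:V\to V$ and a \emph{multiplicity} $m:V\to\Z_{\ge0}$. A vertex $v$ is \emph{critical} if $m(v)>0$. The \emph{weight} of a subset $Z\subset V$ is $\wt(Z)=\sum_{v\in Z}m(v)$. A branched covering $f:S^2\to S^2$ \emph{realizes} $\cP$ if there is an injection $\iota:V\to S^2$ such that $f\circ\iota=\iota\circ\tau$ and the local degree of $f$ at $\iota(v)$ is $m(v)+1$ for every $v$.
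\end{defn}

Put $\nu_d(1)=d+1$ and $\nu_d(n)=\frac1n\sum_{k\mid n}\mu(n/k)d^k$ for $n\ge2$, where $\mu$ is the M\"obius function. A portrait realized by a rational map of degree $d\ge2$ satisfies four conditions.
\begin{itemize}
\item[(C1)] $\wt(V)\le 2d-2$.
\item[(C2)] $\sum_{\tau(u)=v}(m(u)+1)\le d$ for every $v\in V$.
\item[(C3)] For every $n\ge1$ there are at most $\nu_d(n)$ cycles of period $n$.
\item[(C4)] At most $d$ vertices are both fixed and critical.
\end{itemize}
The first two count critical points and preimages, and for the third see \cite[Section 4.1]{Sil07}. The last one follows from the holomorphic fixed point formula \cite[Section 12]{Mil06}: the indices of the $d+1$ fixed points add up to $1$, and a fixed critical point has index $1$.

\heading{Earlier results}
Doyle and Silverman \cite{DS20} constructed the moduli space of realizations of a portrait. They determined when it is non-empty for portraits without critical vertices, and gave necessary conditions in general. Floyd, Kim, Koch, Parry and Saenz \cite{FKKPS} proved that every abstract polynomial portrait is realized by a polynomial. This fails for rational maps, and they ask which portraits can be realized only topologically \cite[Question 2]{FKKPS}. Hyperbolic maps of degrees two and three with at most four post-critical points were enumerated in \cite{BBLPP}.

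Two non-polynomial families are understood in all degrees. Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella \cite{CGNPP} settled the case in which all critical points are fixed. Gorbovickis recently proved that $2d-2$ attracting cycles can have any periods allowed by (C3), provided that at most $d$ of them are fixed points \cite{Gor26}; this removed a restriction in \cite{Gor15}. By passing to the centers of hyperbolic components, his theorem settles the case in which every critical cycle has weight one. It is deduced from the algebraic independence of multipliers. A multiplier does not record how many critical points lie on a cycle, where they lie, or what their multiplicities are.

\heading{Portraits with periodic critical vertices}
Our main result puts no restriction on these data, and it contains both of the cases above.

\begin{introA}
Let $d\ge2$, and let $\cP$ be a portrait in which every critical vertex is periodic. Then $\cP$ is realized by a rational map of degree $d$ if and only if it satisfies \textup{(C1)--(C4)}, with the following exception: for $d=3$, a portrait containing two cycles of period two whose four vertices are all critical is not realized.
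\end{introA}

The essential case is the one in which $V$ is the whole post-critical set. We call $\cP$ a \emph{critically periodic portrait of degree $d$} if $\tau$ is a permutation, every cycle has positive weight, $\wt(V)=2d-2$, and $m\le d-1$. A cycle of period two has \emph{type $(a,b)$} if its multiplicities are $a\ge b$. The next theorem answers the question of \cite{FKKPS} for these portraits.

\begin{introB}
Every critically periodic portrait of degree $d\ge2$ is realized by a branched covering of degree $d$. It is realized by a rational map of degree $d$ if and only if it has at most $d$ fixed vertices and is none of the following:
\begin{itemize}
\item[(E1)] two cycles of type $(1,0)$, with $d=2$;
\item[(E2)] four cycles of type $(1,0)$, with $d=3$;
\item[(E3)] two cycles of type $(1,1)$, with $d=3$.
\end{itemize}
\end{introB}

\heading{Periodic forests and Levy cycles}
All our coverings permute the edges of a forest. An irreducible obstruction that has to cross such a forest is a Levy cycle. This principle is due to Pilgrim and Tan \cite{PT98} for systems of arcs, and to Park \cite{Par20} for invariant graphs of zero entropy. We recall it in Section \ref{sec:obs}. The work lies in finding, for each portrait, a covering in which no such Levy cycle can close up.

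If all cycles have weight less than $d$, we divide them into at most $d$ groups, take a critically fixed map with one critical point for each group, and tune these critical points by polynomials. The tuning is rational if certain periodic rays land at distinct points (Section \ref{sec:tuning}). For periods at least three this follows from the orientation of the sphere. For period two it becomes a problem of choosing distinct edges, or pairs of edges, in a planar graph (Section \ref{sec:rays}). The choice fails exactly for (E1)--(E3). A cycle of weight at least $d$ cannot arise by tuning, and we construct it by blowing up a rotation (Section \ref{sec:heavy}). The theorems are proved in Section \ref{sec:real}.

We do not treat strictly preperiodic critical vertices. With them, several critical points may have the same image, and the realization problem then contains the Hurwitz problem. The following question avoids that difficulty.

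\begin{quest}
Which portraits are realized by rational maps of degree $d$ if we assume only that $\tau$ is injective on the set of critical vertices?
\end{quest}

\heading{Notation}
Branched coverings preserve orientation. Such a map $f$ is \emph{critically periodic} if all its critical points are periodic. Then $P_f$ denotes the union of the critical cycles, and \emph{the portrait of $f$} is the one induced on $P_f$. Periods are exact periods, and angles belong to $\R/\Z$.

\section{Obstructions crossing periodic forests}\label{sec:obs}

Let $f$ be a critically periodic branched covering of degree at least two. A simple closed curve in $S^2\setminus P_f$ is \emph{essential} if each of its sides contains at least two points of $P_f$. A \emph{multicurve} $\Gamma$ is a non-empty collection of disjoint essential curves that are pairwise non-isotopic in $S^2\setminus P_f$. Its \emph{Thurston matrix} is
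\[
A_{\gamma\delta}=\sum_{\gamma'}\frac{1}{\deg(f:\gamma'\to\gamma)}\qquad(\gamma,\delta\in\Gamma),
\]
where $\gamma'$ runs over the components of $f^{-1}(\gamma)$ isotopic to $\delta$. We call $\Gamma$ an \emph{irreducible obstruction} if $A$ is irreducible and has spectral radius at least $1$.

\begin{thm}[Thurston \cite{DH93}]\label{thm:thurston}
A critically periodic branched covering of degree at least two is combinatorially equivalent to a rational map if and only if it has no irreducible obstruction.
\end{thm}

There are no exceptional cases here, because the orbifold is hyperbolic when $|P_f|\ge4$, and $f$ is always equivalent to a rational map when $|P_f|\le3$. For the formulation with multicurves that need not be invariant, see \cite[Appendix B]{McM94} and \cite[Section 7.1]{Par20}. Equivalent maps have the same portrait.

The next lemma is a case of \cite[Theorem 7.6]{Par20}, which extends \cite[Theorem 3.2]{PT98}. We repeat the counting argument since we need to know where the lifted curves meet the forest.

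\begin{lem}\label{lem:levy}
Let $H\subset S^2$ be a finite forest whose vertex set contains $H\cap P_f$. Suppose that $f$ restricts to a homeomorphism of $H$ permuting the vertices. If $\Gamma$ is an irreducible obstruction, then one of the following holds.
\begin{enumerate}
\item Every curve of $\Gamma$ is isotopic to a curve disjoint from $H$.
\item There are essential curves $\gamma_0,\gamma_1,\dots$ such that $f:\gamma_{k+1}\to\gamma_k$ is a homeomorphism and
\[
\gamma_{k+1}\cap f^{-1}(H)=\gamma_{k+1}\cap H
\]
for all $k\ge0$. Each $\gamma_k$ avoids the vertices and meets $H$ in a finite non-empty set of transverse crossings.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i(\gamma)$ be the least number of crossings with $H$ among the curves isotopic to $\gamma$ that are transverse to $H$ and avoid its vertices. Let $N_{\gamma\delta}$ be the number of components of $f^{-1}(\gamma)$ isotopic to $\delta$. Since $f|_H$ is a bijection, $f^{-1}(\gamma)\cap H$ and $\gamma\cap H$ have the same cardinality. Hence
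\[
\sum_{\delta\in\Gamma}N_{\gamma\delta}\,i(\delta)\le i(\gamma).
\]
The matrix $N$ is irreducible. So if $i$ vanishes on one curve of $\Gamma$, it vanishes on all of them, and (1) holds.

Otherwise $i$ is a positive vector, and the spectral radius of $N$ is at most $1$. As $A\le N$ and $A$ has spectral radius at least $1$, the Perron--Frobenius theorem gives $A=N$. Thus every component counted by $N$ is mapped with degree one. Choose a class in $\Gamma$ on which $i$ is smallest and a representative $\gamma_0$ with $i(\gamma_0)$ crossings. Some component $\gamma_1$ of $f^{-1}(\gamma_0)$ is isotopic to a curve of $\Gamma$, and
\[
i(\gamma_0)\le i(\gamma_1)\le|\gamma_1\cap H|\le|\gamma_1\cap f^{-1}(H)|=i(\gamma_0).
\]
Equality holds throughout. We repeat the argument with $\gamma_1$ and obtain (2) by induction.
\end{proof}

\section{Tuning by polynomials with periodic trees}\label{sec:tuning}

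\subsection{Rabbits and flowers}
We use Poirier's realization theorem \cite[Theorems A and B]{Poi93} in the following special case. Let $H$ be a finite planar tree with an automorphism $\tau$ and a multiplicity $m\ge0$ on its vertices. Call a vertex \emph{Fatou} if its cycle has positive weight, and \emph{Julia} otherwise. Assume that every edge joins a Fatou vertex to a Julia vertex and that all leaves are Fatou. At each vertex $v$, assign distinct directions in $\R/\Z$ to the incident edges, in their cyclic order, so that $\tau$ multiplies differences of directions by $m(v)+1$. At Julia vertices the directions are to be equally spaced.

Then there is a monic polynomial $q$ of degree $1+\sum m(v)$ having $H$ as a Hubbard tree, with the given planar structure, vertex dynamics and multiplicities. It restricts to a homeomorphism of $H$. At each Julia vertex, exactly one external ray lands in each sector between consecutive edges. We say that $q$ has a \emph{periodic tree}, and write $\Theta(q)$ for the set of angles of these rays. All of these angles are periodic.

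\begin{defn}[Rabbit]
Take $t\ge1$ cycles of positive weight with a common period $n\ge2$. List their vertices as $x_1,\dots,x_{nt}$ so that $\tau(x_i)=x_{i+t}$, with indices modulo $nt$. Join them, in this counterclockwise order, to a fixed Julia vertex $\alpha$. The resulting polynomial is a \emph{rabbit} of these cycles.
\end{defn}

\begin{defn}[Flower]
Take a fixed vertex $c$ of multiplicity $e-1\ge1$, and a non-empty collection of cycles of positive weight and of periods at least two. For each period $n$ that occurs, add a cycle of Julia vertices $y_{n,j}$, $j\in\Z/n\Z$. Join $y_{n,j}$ to $c$ by an edge having direction $e^j/(e^n-1)$ at $c$. Also join $y_{n,j}$ to the $j$-th vertex of each given cycle of period $n$, in a cyclic order independent of $j$. The resulting polynomial is a \emph{flower} with \emph{center} $c$.
\end{defn}

The directions at $c$ are distinct because $1/(e^n-1)$ has period $n$ under multiplication by $e$. For a flower $q$, no angle of $\Theta(q)$ is fixed, since no Julia vertex is fixed.

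If $q$ has degree $M+1$, then conjugation by an $M$-th root of unity keeps $q$ monic and translates $\Theta(q)$ by a multiple of $1/M$. We call this \emph{turning} $q$.

\subsection{Tunings}
Let $g$ be a critically periodic rational map, and let $o$ be a fixed critical point of local degree $e$. The immediate basin of $o$ has a B\"ottcher coordinate, which identifies it with the unit disk and $g$ with $z\mapsto z^e$. Let $R_o(\theta)$ be the internal ray of angle $\theta$. Since $g$ is hyperbolic, periodic rays land at repelling periodic points. Moreover, if $b$ is a path in $\hC\setminus P_g$, then the diameters of its lifts under $g^k$ tend to $0$ as $k\to\infty$. See \cite{Mil06} for these facts.

Let $q$ be a polynomial of degree $e$ with a periodic tree. It extends to the circle of directions at infinity as multiplication of angles by $e$. Choose $0<r_0<r_1<1$ with $r_0<r_1^e$. In the B\"ottcher coordinate, we change $g$ on the disk $\Delta_o=\{|z|<r_1\}$ as follows.
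\begin{itemize}
\item We identify $\{|z|\le r_0\}$ radially with the compactified plane, and use the map $q$ there.
\item On $\{r_0\le|z|\le r_1\}$ we multiply angles by $e$, and act on radii by an increasing homeomorphism $[r_0,r_1]\to[r_0,r_1^e]$.
\end{itemize}
The new map is the \emph{tuning} of $g$ by $q$ at $o$. It is a critically periodic branched covering of the same degree as $g$. Its portrait is obtained by replacing $o$ with the finite critical cycles of $q$. We can tune at several fixed critical points at once.

The next proposition is a form, for tunings, of the relation between Levy cycles and ray connections that is familiar from matings \cite{Tan92}. For earlier work on tunings of rational maps, see \cite{Pil94,PT98}.

\begin{prop}\label{prop:tuning}
Let $O$ be a set of fixed critical points of $g$. Let $f$ be the tuning of $g$ by polynomials $q_o$, $o\in O$, with periodic trees. Suppose that the rays
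\[
R_o(\theta),\qquad o\in O,\quad\theta\in\Theta(q_o),
\]
land at pairwise distinct points. Then $f$ is equivalent to a rational map.
\end{prop}

\begin{proof}
Let $H$ be the union of the inserted trees, and put $\Omega=\hC\setminus\bigcup_{o\in O}\Delta_o$. We have $f=g$ on $\Omega$ and $f^{-1}(\Omega)=g^{-1}(\Omega)\subset\Omega$. Each $\Delta_o\setminus H$ is an annulus disjoint from $P_f$. Suppose that $\Gamma$ is an irreducible obstruction for $f$, and apply Lemma \ref{lem:levy}.

\heading{Case 1: the curves avoid $H$}
Each $\Delta_o$ contains at least two points of $P_f$, so $\Omega\setminus P_f$ is an incompressible subsurface. We may therefore isotope $\Gamma$ into it, and test isotopy of curves there. One component of $f^{-1}(\partial\Delta_o)$ is parallel to $\partial\Delta_o$ and has degree at least two. The others bound disks without points of $P_f$, because $f$ permutes $P_f$. If $\Gamma$ contained a curve parallel to $\partial\Delta_o$, then by irreducibility it would consist of this curve, and its spectral radius would be at most $1/2$. Hence all curves of $\Gamma$ are essential relative to $P_g$. They have the same Thurston matrix for $f$ and for $g$, which contradicts Theorem \ref{thm:thurston}.

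\heading{Case 2: the curves cross $H$}
Let $\gamma_k$ be the curves of Lemma \ref{lem:levy}(2). A side $s$ of an edge of $H$ borders one sector at the Julia endpoint of that edge. Let $\rho_s$ be the arc that starts at this endpoint, follows the external ray in the sector, and continues along the internal ray of the same angle to its landing point $z_s$. Choose $p\ge1$ such that $f^p$ preserves every side of every edge. Then $f^p$ maps each $\rho_s$ homeomorphically onto itself.

Cut $\gamma_0$ at its crossings with $H$. Take one of the resulting arcs, and let $s$ and $s'$ be the sides on which it starts and ends. Prolong it along these two edges to their Julia endpoints, and call the prolonged path $a$. We can push $a$ off $H$, except at its endpoints, so that it starts along $\rho_s$ and ends along $\rho_{s'}$. Since $S^2\setminus(H\cup P_f)$ deformation retracts onto $\Omega\setminus P_f$, there is a path $b$ in $\Omega\setminus P_f$ such that
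\[
a\simeq\rho_s\cdot b\cdot\rho_{s'}^{-1}
\]
in $S^2\setminus P_f$, relative to the endpoints.

The corresponding arc of $\gamma_{kp}$ again starts on $s$ and ends on $s'$. Its prolongation $a_k$ is a lift of $a$ under $f^{kp}$. Lifting the homotopy gives
\[
a_k\simeq\rho_s\cdot b_k\cdot\rho_{s'}^{-1},
\]
where $b_k$ is a lift of $b$ under $g^{kp}$ joining $z_s$ to $z_{s'}$. The diameter of $b_k$ tends to $0$, so $z_s=z_{s'}$. By hypothesis $\rho_s=\rho_{s'}$. For large $k$ the small loop $b_k$ is null-homotopic in $S^2\setminus P_f$, and hence so is $a_k$.

This applies to each of the finitely many arcs of $\gamma_0$. The curve $\gamma_{kp}$ is freely homotopic to the concatenation of the paths $a_k$, because the prolongations cancel in pairs. So $\gamma_{kp}$ is null-homotopic for large $k$, a contradiction.
\end{proof}

\section{Periodic rays of critically fixed maps}\label{sec:rays}

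A rational map is \emph{critically fixed} if it fixes all its critical points. Its \emph{Tischler graph} is the union of the closures of its fixed internal rays. We need two known results.

\begin{thm}[\cite{CGNPP}]\label{thm:fixed}
Let $M_1,\dots,M_k$ be integers with $1\le M_i\le d-1$ and $\sum M_i=2d-2$. If $k\le d$, then there is a critically fixed rational map of degree $d$ whose critical points have multiplicities $M_1,\dots,M_k$.
\end{thm}

\begin{thm}[{\cite[Sections 4 and 5]{Hlu19}}]\label{thm:tischler}
Let $g$ be a critically fixed rational map of degree $d\ge2$. Its Tischler graph is connected, its vertices are all the fixed points of $g$, and it has $d-1$ faces. Each face has exactly two corners at critical points, and these two points are distinct. Joining them inside each face gives a connected planar graph $G$ without loops, whose vertices are the critical points.
\end{thm}

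The graph $G$ is the \emph{charge graph} of $g$. It may have multiple edges. We identify its $d-1$ edges with the faces of the Tischler graph.

\subsection{Rays of rabbits and flowers}
Consider the following property of a critically periodic rational map $g$ of degree $d$.
\begin{itemize}
\item[(F)] Every repelling fixed point is the landing point of a fixed internal ray of some fixed critical point.
\end{itemize}
Critically fixed maps satisfy (F) by Theorem \ref{thm:tischler}. So does every $g$ with $d$ fixed critical points, since it has only one other fixed point, where all fixed rays must land.

If (F) holds, then a periodic internal ray that is not fixed cannot land at a fixed point. Indeed, $g$ preserves the cyclic order of the rays landing at a repelling fixed point, and one of these rays is fixed.

\begin{lem}\label{lem:flower}
Let $g$ be a critically fixed map of degree $d$ with exactly $d$ critical points, and let $o$ be one of them. Then the periodic internal rays of $o$ that are not fixed land at pairwise distinct points.
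\end{lem}

\begin{proof}
Let $\beta$ be the repelling fixed point, and let $e$ be the local degree at $o$. The closed rays of angle $0$ of the $d$ critical points form a star with center $\beta$. Its complement $W$ is simply connected and contains no critical value. So $g$ is injective on each component of $g^{-1}(W)$. The $e$ open sectors between the rays $R_o(j/e)$ have the same image, which lies in $W$. They therefore lie in different components of $g^{-1}(W)$.

A periodic ray of $o$ that is not fixed lies in $g^{-1}(W)$ together with its landing point, because its image does not land at $\beta$. Suppose that two such rays, of angles $\theta$ and $\theta'$, land together. Then for every $k\ge0$ the angles $e^k\theta$ and $e^k\theta'$ lie in the same interval $(j/e,(j+1)/e)$. Thus $\theta$ and $\theta'$ have the same expansion in base $e$.
\end{proof}

\begin{lem}\label{lem:three}
Suppose that $g$ satisfies \textup{(F)}. Let $O$ be a set of fixed critical points. For $o\in O$, let $q_o$ be a rabbit of a single cycle of period $n_o\ge3$, whose degree is the local degree at $o$. Then the rays $R_o(\theta)$, for $o\in O$ and $\theta\in\Theta(q_o)$, land at pairwise distinct points, and these points have period $n_o$.
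\end{lem}

\begin{proof}
Fix $o$ and put $n=n_o$. The rays at $o$ can be listed counterclockwise as $R_i$, $i\in\Z/n\Z$, with $g(R_i)=R_{i+1}$. Let $z_i$ be their landing points. Suppose that $z_0=z_j$ with $0<j<n$, so that also $z_1=z_{j+1}$. If $j=1$ or $j=n-1$, then $z_0=z_1$. Otherwise the Jordan curve formed by the closures of $R_0$ and $R_j$ separates $R_1$ from $R_{j+1}$. Their common landing point must lie on this curve, and again $z_0=z_1$. So $z_0$ is fixed, contrary to (F). Hence the $z_i$ form a cycle of period $n$.

Now suppose that a ray at another point $o'\in O$ lands at some $z_i$. Then $n_{o'}=n$, and we can index the rays $R_i'$ at $o'$ so that $R'_i$ lands at $z_i$. The closures of $R_i\cup R_i'$ are $n$ arcs from $o$ to $o'$ with disjoint interiors. Such arcs have opposite cyclic orders at their two ends. But the counterclockwise order is $0,1,\dots,n-1$ at both ends, which is impossible for $n\ge3$.
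\end{proof}

\subsection{Rays of period two}
Let $g$ be critically fixed, and let $o$ be a critical point of multiplicity $M$. The fixed rays of $o$ have angles $i/M$. For $i\in\Z/M\Z$, the rays with angles in $I_i=(i/M,(i+1)/M)$ lie in one face $\eps_i$ of the Tischler graph. By Theorem \ref{thm:tischler}, these faces are distinct. They are the edges of $G$ at $o$, in cyclic order.

\begin{defn}[Label]
The \emph{label} of an orbit of rays of period two is the set of faces containing its two rays. The orbit is \emph{narrow} if the label consists of one edge of $G$, and \emph{wide} if it consists of two.
\end{defn}

By (F), the two rays land at the two points of a cycle of period two. These points are not on the Tischler graph, so each lies in the same face as its ray. Thus orbits with different labels land on different cycles. Together with Lemma \ref{lem:three} and Proposition \ref{prop:tuning}, this proves the following.

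\begin{coro}\label{cor:labels}
Tune a critically fixed map by rabbits, each of which has period two or is a rabbit of a single cycle. Consider the orbits of internal rays given by the angles of all the rabbits of period two. If their labels are pairwise distinct, then the tuning is equivalent to a rational map.
\end{coro}

Let $q$ be a rabbit of $t$ cycles of period two and of total weight $M$, to be inserted at $o$. The set $\Theta(q)$ consists of $t$ orbits. Turning $q$ shifts the indices of the edges $\eps_i$ in all their labels by an arbitrary common amount.

\begin{lem}\label{lem:two}
The $t$ orbits of $q$ have distinct labels. Moreover:
\begin{enumerate}
\item If one of the cycles has two critical vertices, then all the orbits are wide.
\item If $t\ge3$, then the rabbit can be chosen so that all the orbits are wide.
\item In the remaining cases exactly one orbit is narrow.
\end{enumerate}
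\end{lem}

\begin{proof}
Let $S$ be a sector between consecutive external rays at $\alpha$, and let $S'$ be the sector bounded by their images. By \cite[Section 2]{GM93}, the angular widths satisfy
\[
(M+1)\,\ell(S)=\wt(S)+\ell(S'),
\]
where $\wt(S)$ is the number of critical points in $S$, counted with multiplicity.

The two rays of an orbit $\{\theta,\theta'\}$ divide the plane into two halves. Each half contains $t$ consecutive leaves of the tree, one from each cycle. Let $u\in(0,1)$ be the width of the half from $\theta$ to $\theta'$, and let $w\in\{0,\dots,M\}$ be its weight. Summing over its sectors gives $(M+1)u=w+1-u$. Also $M\theta=\theta'-\theta=u$ modulo $1$. If $\theta\in I_i$, we conclude that
\begin{equation}\label{eq:angles}
u=\frac{w+1}{M+2},\qquad\theta=\frac{i+u}{M},\qquad\theta'=\frac{i+w+1-u}{M}\in I_{i+w}.
\end{equation}
So the label is $\{\eps_i,\eps_{i+w}\}$, and the orbit is narrow exactly when one half has weight zero. For a narrow orbit we may order its angles so that $w=0$. In both cases \eqref{eq:angles} recovers the orbit from its label.

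Statement (1) is now immediate. For (2), order the leaves $x_1,\dots,x_{2t}$ so that $x_1$, $x_3$ and $x_{t+2}$ are critical. This is possible because they belong to three different cycles. The three stretches between these leaves contain $1$, $t-2$ and $t-2$ leaves. Hence any $t$ consecutive leaves include a critical one.

In (3) we have $t\le2$, and each cycle has one critical vertex. If $t=1$, the only orbit is narrow. If $t=2$, the two critical leaves are adjacent, and exactly one of the two orbits separates them.
\end{proof}

From now on, rabbits of three or more cycles of period two are chosen as in (2). Every rabbit of period two then has at most one narrow orbit. By turning the rabbit, we can give this orbit any edge at $o$ as its label.

\section{Portraits with a heavy cycle}\label{sec:heavy}

A cycle of a critically periodic portrait of degree $d$ is \emph{heavy} if its weight is at least $d$. We begin with a lemma on planar graphs.

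\begin{lem}\label{lem:graph}
Suppose that finitely many points on the boundary of a closed disk carry non-negative integers, each at most $k$, with sum $2k$. Then these integers are the valences of a graph without loops embedded in the disk.
\end{lem}

\begin{proof}
We find non-crossing chords, allowing repetitions, by induction on $k$. Let $k\ge1$ and discard the points carrying $0$. Choose a point $x$ carrying the largest integer and a neighbor $y$ of $x$ in the cyclic order. No third point carries $k$, since the sum would then exceed $2k$. Lower the integers at $x$ and $y$ by one and apply the induction hypothesis. The chord $xy$ crosses none of the chords obtained, so we can add it. At the end, separate the repeated chords slightly.
\end{proof}

\heading{Blowing up a graph}
We recall an operation of Pilgrim and Tan \cite{PT98}. Let $K\subset S^2$ be a graph with $d-1$ edges and no loops. Thicken each edge $\eps$ to a thin lens $L_\eps$ with the same endpoints, so that different lenses meet only at vertices. Map both boundary arcs of $L_\eps$ onto $\eps$, and map its interior homeomorphically onto $S^2\setminus\eps$. Map the complement of the lenses homeomorphically onto the complement of the edges, by the identity outside slightly larger lenses. This defines a branched covering $h_K$ of degree $d$. It fixes each vertex of $K$, with multiplicity equal to the valence, and it has no other critical points.

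\begin{prop}\label{prop:heavy}
A critically periodic portrait of degree $d$ with a heavy cycle is realized by a rational map of degree $d$.
\end{prop}

\begin{proof}
Let $Z$ be the heavy cycle. Its period $n$ is at least two, because $m\le d-1$. Write the total weight of the other cycles as $D-1$, so that $1\le D\le d-1$.

\heading{Step 1: construction of the covering}
Identify $Z$ with the $n$-th roots of unity so that $\tau$ acts as the rotation $\sigma$ by the angle $1/n$. Let $H$ be the star formed by the segments from $0$ to the points of $Z$. Choose a closed topological disk that meets $H$ exactly in $Z$ and has $Z\cup\{\infty\}$ on its boundary. By Lemma \ref{lem:graph}, it contains a graph $K$ without loops having valence $m(v)$ at $v\in Z$ and valence $D-1$ at $\infty$. Choose $h_K$ to be the identity on $H$, and put $f_0=\sigma\circ h_K$. This map realizes the cycle $Z$ and fixes $\infty$ with local degree $D$.

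If $D=1$, put $f=f_0$. If $D\ge2$, the other cycles, together with a fixed vertex of multiplicity $D-1$, form an abstract polynomial portrait. By \cite{FKKPS}, they are the finite critical cycles of a monic polynomial $q$ of degree $D$. Take a closed disk $B$ around $\infty$ disjoint from $H$, and let $B'$ be the component of $f_0^{-1}(B)$ containing $\infty$. Take a closed disk $\Delta$ around $\infty$ in the interior of $B\cap B'$. Define $f=f_0$ outside $B'$. Let $f:\Delta\to\Delta$ be a copy of $q$ on the compactified plane, and extend it by a covering of annuli $B'\setminus\Delta\to B\setminus\Delta$ of degree $D$.

In both cases $f$ has the required portrait, $f=\sigma$ on $H$, and $f^{-1}(H)=h_K^{-1}(H)$. The center $0$ is not in $P_f$.

Since $\wt(Z)>D-1$, some edge $\eps$ of $K$ joins two points of $Z$. The path in $H$ between these points lifts under $h_K$ to an arc $\eps'$ in $L_\eps$ with the same endpoints. The graph $H\cup\eps'$ is contained in $f^{-1}(H)$ and has two faces, both open disks. At least one of them, say $W$, contains no point of $P_f$, because $\Delta$ is connected and avoids $f^{-1}(H)$. Index the sectors of $H$ at $0$ by $\Z/n\Z$. Those belonging to $W$ form a non-empty proper cyclic interval $J$.

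\heading{Step 2: exclusion of obstructions}
Let $\Gamma$ be an irreducible obstruction, and apply Lemma \ref{lem:levy}. Suppose first that the curves can be moved off $H$. Then $D\ge2$, and $\Gamma$ can be isotoped into $\Delta$. The components of $f^{-1}(\Delta)$ other than $\Delta$ are disks disjoint from $P_f$. Hence either $\Gamma$ consists of the class of $\partial\Delta$ and has spectral radius $1/D$, or $\Gamma$ is an irreducible obstruction for $q$. Both are impossible.

So there are curves $\gamma_k$ as in Lemma \ref{lem:levy}(2). Cut $\gamma_0$ at its crossings with $H$, and take one of the arcs. It starts and ends on sides of edges that border sectors $i$ and $j$. The corresponding arc of $\gamma_k$ joins the sectors $i-k$ and $j-k$. For $k\ge1$ its interior avoids $f^{-1}(H)$, so it lies in one face of $H\cup\eps'$. Thus
\[
i-k\in J\iff j-k\in J\qquad\text{for all }k\ge1.
\]
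A non-empty proper cyclic interval is invariant under no non-trivial translation. Hence $i=j$.

Prolong the arc of $\gamma_k$ along $H$ to a loop $a_k$ based at $0$. Choose $k\ge1$ with $i-k\in J$. Then $a_k$ can be pushed into the disk $W$, except for its base point, which it leaves and reaches through the same sector. So $a_k$ is null-homotopic in $S^2\setminus P_f$, and so are all its later lifts. This holds for every arc of $\gamma_0$. As in Proposition \ref{prop:tuning}, it follows that $\gamma_k$ is null-homotopic for large $k$, a contradiction. Theorem \ref{thm:thurston} completes the proof.
\end{proof}

\section{Realization of portraits}\label{sec:real}

In the next two propositions, $\cP$ is a critically periodic portrait of degree $d$. If its cycles are divided into exactly $d$ non-empty groups, then every group has weight at most $(2d-2)-(d-1)=d-1$. So Theorem \ref{thm:fixed} applies to the weights of the groups.

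\begin{prop}\label{prop:many}
Suppose that $\cP$ has at most $d$ fixed vertices, and at least $d$ cycles whose periods are different from two. Then $\cP$ is realized by a rational map of degree $d$.
\end{prop}

\begin{proof}
Choose cycles $Z_1,\dots,Z_d$ of periods different from two, including all the fixed vertices. Let $Y$ be the union of the other cycles. Take a critically fixed map with multiplicities
\[
\wt(Z_1)+\wt(Y),\ \wt(Z_2),\ \dots,\ \wt(Z_d).
\]
If $Y$ is non-empty, tune the first critical point by a flower whose center has multiplicity $\wt(Z_1)$ and whose other critical cycles are those of $Y$. By Lemma \ref{lem:flower} and Proposition \ref{prop:tuning}, the tuning is equivalent to a rational map.

We now have a rational map $g$ whose portrait consists of $Y$ and of $d$ fixed vertices with multiplicities $\wt(Z_i)$. In particular $g$ satisfies (F). For each $Z_i$ that is not a fixed vertex, tune the corresponding critical point by a rabbit of $Z_i$. The result has portrait $\cP$, and it is equivalent to a rational map by Lemma \ref{lem:three} and Proposition \ref{prop:tuning}.
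\end{proof}

\begin{prop}\label{prop:few}
Suppose that $\cP$ has no heavy cycle, has at most $d-1$ cycles whose periods are different from two, and is none of \textup{(E1)--(E3)}. Then $\cP$ is realized by a rational map of degree $d$.
\end{prop}

\begin{proof}
We will divide the cycles into at most $d$ groups of weight at most $d-1$. Each group will be a single cycle or a collection of cycles of period two. Take a critically fixed map whose multiplicities are the weights of the groups, and let $G$ be its charge graph. For every group other than a fixed vertex, tune the corresponding critical point by a rabbit of the group. By Corollary \ref{cor:labels} and Lemma \ref{lem:two}, it suffices to turn the rabbits so that no label is used at two different vertices of $G$.

Recall that $G$ is connected and has $d-1$ edges. If it has fewer than $d$ vertices, it contains a circuit, and we can assign distinct incident edges to all its vertices. To do so, orient the circuit, and send every vertex off the circuit toward it along a shortest path. Each rabbit has at most one narrow orbit, so in this situation the narrow labels can be made distinct.

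Let $r$ be the number of cycles of $\cP$.

\heading{Case 1: $r<d$}
Let every cycle be its own group. Each rabbit of period two has just one orbit. We make the narrow labels distinct as above.

Consider a vertex $o$ of valence $M$ with a wide orbit. Its possible labels are $\{\eps_i,\eps_{i+w}\}$, $i\in\Z/M\Z$, for a fixed $w$ with $0<w<M$. We claim that if $o$ has at least two neighbors, then one of these labels consists of edges leading to different neighbors. Otherwise the other endpoint of $\eps_i$ is a non-constant function of $i$ invariant under translation by $p=\gcd(w,M)$. Then $2\le p\le M/2$. Choose $i$ such that $\eps_i$ and $\eps_{i+1}$ lead to different neighbors. The Jordan curve $\eps_i\cup\eps_{i+p}$ separates the interiors of $\eps_{i+1}$ and $\eps_{i+p+1}$, although these two edges have a common endpoint off the curve. This proves the claim, and we choose such a label whenever we can.

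If two vertices still use the same wide label, then both of its edges join them. By our choice, each of them is the only neighbor of the other. So $G$ has just two vertices, of valence $M=d-1$. If $M\ge3$, then turning one rabbit changes its label, because its possible labels cover all $M$ edges. If $M=2$, both cycles have type $(1,1)$ by Lemma \ref{lem:two}, and $\cP$ is (E3).

\heading{Case 2: $r\ge d$}
At least $r-d+1$ cycles have period two. Put $r-d+1$ of them into one group and leave the other cycles alone. There are exactly $d$ groups, so $G$ is a tree. Two distinct edges of a tree have at most one common vertex, so no wide label is used twice. Suppose that some vertex carries no narrow orbit. Take it as the root of $G$, and give every narrow orbit the edge pointing toward the root. Then all labels are distinct.

It remains to consider the case in which every vertex carries a narrow orbit. By Lemma \ref{lem:two}, every cycle has period two and exactly one critical vertex, and $r\in\{d,d+1\}$. We regroup the cycles. Since the total weight is $2d-2$, at least $2r-(2d-2)\ge r-d+2$ cycles have weight one. Put $r-d+2$ of these into one group and leave the other cycles alone. The new group has weight at most $d-1$ unless $r=d=2$, or $r=d+1$ and $d\le3$. As $r\le2d-2$, these two possibilities are (E1) and (E2).

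We now have $d-1$ groups, so the narrow labels can be made distinct in the new charge graph. Only the new group can have wide orbits. Hence no label is used twice.
\end{proof}

The portrait (E3) lies in the range covered by the census \cite{BBLPP}. It can also be excluded by a short computation.

\begin{lem}\label{lem:cubic}
No cubic rational map realizes \textup{(E3)}.
\end{lem}

\begin{proof}
Suppose that $f$ does, and place one of the cycles at $0$ and $\infty$. Then
\[
f(z)=\frac{c\,(z+a)}{z^2(z+b)},\qquad abc\ne0,\quad a\ne b.
\]
Let $\{x,y\}\subset\C\setminus\{0\}$ be the other cycle. The point $x$ is a critical point, and not a pole, of $c/f(z)=(z^3+bz^2)/(z+a)$. So the value of this quotient at $x$ equals the quotient of the derivatives, that is, $c/y=3x^2+2bx$. The same holds with $x$ and $y$ exchanged. Hence
\[
xy(3x+2b)=c=xy(3y+2b),
\]
and $x=y$, a contradiction.
\end{proof}

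\begin{thm}\label{thm:periodic}
Every critically periodic portrait of degree $d\ge2$ is realized by a branched covering of degree $d$. It is realized by a rational map of degree $d$ if and only if it has at most $d$ fixed vertices and is none of \textup{(E1)--(E3)}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:graph}, there is a planar graph $K$ without loops on the vertex set $V$ with valences $m$. Post-composing $h_K$ with an orientation-preserving homeomorphism that induces $\tau$ on $V$ gives a topological realization.

The conditions for a rational realization are necessary by (C4), by (C3) with $\nu_2(2)=1$ and $\nu_3(2)=3$, and by Lemma \ref{lem:cubic}. They are sufficient by Propositions \ref{prop:heavy}, \ref{prop:many} and \ref{prop:few}.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $\cP$ be a portrait in which every critical vertex is periodic. Then $\cP$ is realized by a rational map of degree $d$ if and only if it satisfies \textup{(C1)--(C4)}, with the following exception: for $d=3$, a portrait containing two cycles of period two whose four vertices are all critical is not realized.
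\end{thm}

\begin{proof}
The conditions are necessary, as explained in the introduction. An exceptional portrait satisfying (C1) contains (E3), so it is not realized by Lemma \ref{lem:cubic}.

Let $\cP$ satisfy (C1)--(C4) and not be exceptional. Take its cycles of positive weight, and add $2d-2-\wt(V)$ new cycles of weight one with periods greater than $\max(2,|V|)$. By (C2), this is a critically periodic portrait of degree $d$. It has at most $d$ fixed vertices by (C4). It is not (E1) or (E2) by (C3), and it is not (E3) by assumption. Theorem \ref{thm:periodic} gives a rational map $f$ realizing it.

The map $f$ is hyperbolic, so each iterate $f^n$ has $d^n+1$ distinct fixed points. Thus $f$ has exactly $\nu_d(n)$ cycles of period $n$. Its critical cycles of period at most $|V|$ are precisely those coming from $\cP$. By (C3), we can identify the cycles of $\cP$ of weight zero with distinct repelling cycles of $f$.

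Finally we place the non-periodic vertices, in order of their distance from the cycles. Every non-periodic preimage of a point is simple, because all critical points of $f$ are periodic. A non-periodic point therefore has $d$ preimages. A periodic point whose periodic preimage has multiplicity $k$ has $d-k-1$ non-periodic preimages. By (C2), there are enough of them at every step.
\end{proof}

\begin{rem}
In \cite{DS20}, the local degrees of a model are only required to be at least the prescribed ones. Conditions (C1)--(C4) remain necessary under this convention, and in the exceptional case the local degrees cannot increase. So Theorem \ref{thm:main} also decides when the corresponding moduli space has a complex point.
\end{rem}

\section{Examples}\label{sec:eg}

The following examples show how the portraits (E2) and (E3) cease to be exceptional in higher degree.

\begin{eg}[All cycles of period two are critical]
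Let $d=4$ and take six cycles of type $(1,0)$. Case 2 of Proposition \ref{prop:few} gives groups of weights $3,1,1,1$. We may start with $g(z)=(4z-z^4)/3$, whose charge graph is a tripod joining $\infty$ to the cube roots of unity. Each finite critical point is tuned by $z^2-1$ and uses its own edge as a narrow label. The point $\infty$ is tuned by a rabbit whose six leaves are alternately critical and non-critical. Its three orbits use the three pairs of edges. We obtain a quartic rational map in which all $\nu_4(2)=6$ cycles of period two are superattracting. The existence of such a map also follows from \cite{Gor26}.
\end{eg}

\begin{eg}[Four critical points exchanged in pairs]
Let $d=2k+1$ and take two cycles of type $(k,k)$. We start with $z^d$, whose charge graph consists of $2k$ edges between $0$ and $\infty$. By \eqref{eq:angles}, the label of each rabbit is a pair of opposite edges. There are $k$ such pairs. For $k\ge2$ the two rabbits can use different pairs, and the portrait is realized. For $k=1$ they must use the same pair, and this is the portrait (E3).
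\end{eg}

\end{document}
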